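# Limit Shapes and Gaussian Fluctuations of Jack Measures from Triangularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moll proved that a random partition drawn from a Jack measure concentrates, as $\hbar\to0$, on a conserved density of the classical periodic Benjamin–Ono equation, that its fluctuations at scale $\hbar^{1/2}$ are Gaussian, and that its joint cumulants count ribbon paths. We give a short proof that starts from the definition of Jack polynomials. Earlier proofs quote the Nazarov–Sklyanin diagonalization of the quantum Benjamin–Ono hierarchy. We obtain it from a triangular matrix whose diagonal lists the corners of a Young diagram. Weighting lattice paths by their first return time then gives the linear statistics directly, and the limit shapes are identified by rotating paths and by Cramer's rule. The proof covers the dispersive and dispersionless regimes together and applies to every smooth symbol.

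## 1. Introduction

### 1.1 Overview

The main result of [M1] describes the profile of a random partition from a Jack measure with symbol $v$:

$$dF_\lambda\ \sim\ dF_{\star|v}+\hbar^{1/2}\,d\mathbb G .$$

Its proof, and the streamlined proof in [M2], rest on a theorem of Nazarov and Sklyanin [NS2, Theorem 2]: the corner entry of the resolvent of a certain Lax matrix is diagonal on Jack polynomials, with explicit eigenvalues. That theorem holds most of the difficulty. It is proved by constructing the stable limit of the Sekiguchi–Debiard operators [NS1], writing down a Baker–Akhiezer vector, and verifying a chain of symmetric function identities. To identify the limit, [M1] also uses spectral shift functions, the Markov–Kreĭn correspondence, Wiener–Hopf factorization and Szegő's first theorem.

We replace all of these inputs by three elementary observations.

- **Triangularity.** Modulo monomials of lower shape, the Lax operator acts on the monomial function $m_\lambda$ through a triangular matrix whose resolvent telescopes. A symmetric operator that is triangular on monomial functions is diagonal on Jack polynomials. This proves the Nazarov–Sklyanin theorem.
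- **First returns.** Taking the logarithmic derivative of a sum over paths weights each path by its first return time. So the linear statistics are themselves sums over paths, and no limit theorem has to be transferred from one family of observables to another.
- **Rotation.** The first return time counts the rotations of a path into an unconstrained walk. This gives the dispersionless limit shape and covariance.

Beyond the definition of Jack polynomials, we use only linear algebra, the min–max principle and the method of moments.

### 1.2 Origins

The theorems and the ribbon paths are due to Moll, for Laurent polynomial symbols in [M1] and analytic symbols in [M2]. Section [3] is his Wick expansion in condensed form, and we claim nothing new there. The Nazarov–Sklyanin theorem is also the input to [H, CDM, X] and to the spectral theory of [MM]. Related models are treated through Jack characters in [DF, DS].

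The closest antecedent of our triangularity argument is the work of Sergeev and Veselov [SV1, SV2]. They realize Dunkl operators on symmetric functions with one extra variable and discuss the relation to [NS2]. Step 1 of Theorem [4.1.1] is their computation, for a variant of Polychronakos's operator [P]. They sum over the choice of distinguished variable and take commutativity from Heckman's theorem. We set that variable to zero, which produces the Nazarov–Sklyanin operators, and symmetry does the rest. Similar realizations appear for Macdonald functions in [NS3, Mi]. Reading eigenvalues from a triangular matrix goes back to Perelomov and Popov [PP] and is standard for Dunkl operators.

The decomposition of Lax paths at their returns to zero is used in [CDM, T]. The rotation argument is a form of the cycle lemma, as in Spitzer [Sp]. The dispersive limit shapes and their trace formulas are studied in [M3, GK].

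### 1.3 Outline

Section [2] states the results and deduces them from two later sections.

- [General] Section [3] treats arbitrary observables in a coherent state and does not mention partitions.
- [Model-Specific] Section [4] contains everything that concerns the Lax matrix.

## 2. Random Partitions from Jack Polynomials

### 2.1 Jack Measures and Anisotropic Profiles

Fix $\varepsilon_2<0<\varepsilon_1$ and put
$$\hbar=-\varepsilon_1\varepsilon_2,\qquad \bar\varepsilon=\varepsilon_1+\varepsilon_2 .$$
Every pair $\hbar>0$, $\bar\varepsilon\in\mathbb R$ arises exactly once. Fix a smooth real function $v(x)=\sum_{k\in\mathbb Z}V_ke^{-ikx}$. Thus $V_{-k}=\overline{V_k}$, the mean $a=V_0$ is real, and $V_k$ decays faster than any power of $|k|$.

Let $\mathcal F=\mathbb C[\rho_1,\rho_2,\dots]$ be the ring of symmetric functions, where $\rho_k=-\varepsilon_2p_k$ is a rescaled power sum of degree $k$. Declare the monomials $\prod\rho_k^{d_k}$ orthogonal, with squared norms $\prod(\hbar k)^{d_k}d_k!$. The operators
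$$\widehat V_k=\rho_k,\qquad \widehat V_{-k}=\hbar k\frac{\partial}{\partial\rho_k}=\varepsilon_1k\frac{\partial}{\partial p_k}\qquad(k\ge1),\qquad \widehat V_0=a$$
satisfy $\widehat V_k^*=\widehat V_{-k}$.

This is the Jack inner product with parameter $\alpha=-\varepsilon_1/\varepsilon_2$. The *Jack polynomials* [Mac, VI.10] are the unique orthogonal basis of the form
$$P_\lambda\in m_\lambda+\operatorname{span}\{m_\mu:\mu<\lambda\},\tag{2.1.1}$$
where $m_\lambda$ are the monomial symmetric functions and $<$ is the dominance order.

Write $f(V)$ for the value of $f\in\mathcal F$ at $\rho_k=V_k$. The *coherent state* around $v$ is
$$\Upsilon_v=\exp\Big(\sum_{k\ge1}\frac{\overline{V_k}\rho_k}{\hbar k}\Big)=\sum_\lambda\frac{\overline{P_\lambda(V)}}{\|P_\lambda\|^2}P_\lambda .\tag{2.1.2}$$
The two expressions agree because in each degree the last sum does not depend on the choice of orthogonal basis, and the monomials in $\rho$ give the exponential.

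**Definition 2.1.1.** The *Jack measure* with symbol $v$ is
$$\operatorname{Prob}(\lambda)=\frac1{\Upsilon_v(V)}\cdot\frac{|P_\lambda(V)|^2}{\|P_\lambda\|^2}.$$

**Definition 2.1.2.** Let $0=b_0<b_1<\dots<b_q$ be the distinct numbers among $0,\lambda_1,\lambda_2,\dots$. The local minima and maxima of Kerov's anisotropic profile of $\lambda$ [K], centered at $a$, are
$$\begin{aligned}c_j^\uparrow&=a+\varepsilon_1b_j+\varepsilon_2\,\#\{i:\lambda_i>b_j\}&&(0\le j\le q),\\ c_j^\downarrow&=a+\varepsilon_1b_j+\varepsilon_2\,\#\{i:\lambda_i\ge b_j\}&&(1\le j\le q).\end{aligned}$$
Its *Rayleigh measure* is $dF_\lambda=\sum_j\delta_{c_j^\uparrow}-\sum_j\delta_{c_j^\downarrow}$, and its *linear statistics* are $O_l(\lambda)=\int c^l\,dF_\lambda(c)$ for $l\ge1$.

We also define numbers $T_l(\lambda)$ by
$$\sum_{l\ge0}\frac{T_l(\lambda)}{u^{l+1}}=\frac{\prod_{j=1}^q(u-c_j^\downarrow)}{\prod_{j=0}^q(u-c_j^\uparrow)}=\frac1u\exp\Big(\sum_{l\ge1}\frac{O_l(\lambda)}{l\,u^{l}}\Big).\tag{2.1.3}$$

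### 2.2 Joint Cumulants as Sums over Ribbon Paths

**Definition 2.2.1.** A *path* of length $|\gamma|=l\ge1$ is a sequence $\gamma=(h_0,\dots,h_l)$ of non-negative integers with $h_0=h_l=0$. Its *jumps* are the differences $h_j-h_{j-1}$. Its *first return time* is $r(\gamma)=\min\{j\ge1:h_j=0\}$.

**Definition 2.2.2.** A *ribbon path* $\Gamma$ on $n$ sites consists of paths $\gamma_1,\dots,\gamma_n$, written from left to right, and a set of disjoint *pairings*. A pairing joins a jump $-k<0$ to a later jump $+k$, in the same path or in a later one. We call $\Gamma$ *connected* if its pairings connect the $n$ sites. Its weight $\mathscr W(\Gamma)$ is the product of

- $\hbar k$ for each pairing of size $k$,
- $V_k$ for each unpaired jump $k\ne0$,
- $a+\bar\varepsilon h$ for each jump $0$ at height $h$.

**Theorem 2.2.1.** *Under the Jack measure the $O_l$ have finite moments, and their joint cumulants are*
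$$\kappa_n(O_{l_1},\dots,O_{l_n})=\sum_{\Gamma}r(\gamma_1)\cdots r(\gamma_n)\,\mathscr W(\Gamma)=\sum_{g,m\ge0}\hbar^{n-1+g}\,\bar\varepsilon^{\,m}\,W_{n,g,m}(l_1,\dots,l_n).\tag{2.2.1}$$
*The first sum runs over connected ribbon paths with $|\gamma_i|=l_i$ and converges absolutely. In the second, $2(n-1+g)+m\le l_1+\dots+l_n$, and $W_{n,g,m}$ does not depend on $\hbar$ or $\bar\varepsilon$.*

*If $v$ is a Laurent polynomial, then $W_{n,g,m}$ is a polynomial in $a,V_k,\overline{V_k}$ with non-negative integer coefficients. All of this also holds for the $T_l$, with the factors $r(\gamma_i)$ omitted.*

- *Proof:* Proposition [4.3.1] verifies the hypotheses of Proposition [3.2.1], whose first part gives (2.2.1). Each factor $\hbar$ uses two jumps and each factor $\bar\varepsilon$ uses one, which bounds $g$ and $m$. For Laurent $v$ the sum is finite, again by Proposition [4.3.1]. $\square$

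### 2.3 Limit Shapes in Both Regimes

The classical Lax matrix is
$$L_{hh'}=V_{h'-h}+\bar\varepsilon h\,\delta_{hh'}\qquad(h,h'\ge0).$$
On $\ell^2$ it is the sum of a diagonal operator and a self-adjoint Toeplitz operator of norm at most $\|v\|_\infty$.

For $\bar\varepsilon\neq0$ it therefore has discrete spectrum $s_0^\uparrow,s_1^\uparrow,\dots$. So does the minor obtained by deleting row and column $0$, with eigenvalues $s_1^\downarrow,s_2^\downarrow,\dots$. We list both increasingly if $\bar\varepsilon>0$ and decreasingly if $\bar\varepsilon<0$. The conserved density of [M1] is
$$dF_{\star|v}(\,\cdot\,|\bar\varepsilon)=\sum_j\delta_{s_j^\uparrow}-\sum_j\delta_{s_j^\downarrow}.$$
For $\bar\varepsilon=0$ it is the push-forward along $v$ of the uniform measure on the circle. Its moments are
$$O_l^\star(v,\bar\varepsilon)=\begin{cases}\displaystyle (s_0^\uparrow)^l+\sum_{j\ge1}\big[(s_j^\uparrow)^l-(s_j^\downarrow)^l\big],&\bar\varepsilon\ne0,\\[3mm] \displaystyle\frac1{2\pi}\int_0^{2\pi}v(x)^l\,dx,&\bar\varepsilon=0.\end{cases}\tag{2.3.1}$$
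Convergence of the series is part of Proposition [4.4.1].

**Theorem 2.3.1.** *Let $\hbar\to0$ and $\bar\varepsilon\to\bar\varepsilon_0\in\mathbb R$. Then $O_l(\lambda)\to O_l^\star(v,\bar\varepsilon_0)$ in mean square for every $l$.*

- *Proof:* Apply Propositions [3.2.1] and [4.3.1]. Proposition [4.4.1] identifies the limit. $\square$

The dispersive regime of [M1] is $\bar\varepsilon=\bar\varepsilon_0\neq0$. The dispersionless regime is that of fixed $\alpha=2/\beta$, in which $\bar\varepsilon/\hbar^{1/2}=\sqrt{2/\beta}-\sqrt{\beta/2}$ and $\bar\varepsilon_0=0$.

### 2.4 Gaussian Fluctuations in Both Regimes

Let $\mathbb G$ be the centered Gaussian field on the circle with $\operatorname{Var}\mathbb G(\phi)=\sum_{k\ge1}k|\phi_k|^2$ for real smooth $\phi=\sum\phi_ke^{-ikx}$.

**Theorem 2.4.1.** *Let $\hbar\to0$. The following limits hold jointly in $l$, in distribution and in moments.*

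1. *If $\bar\varepsilon\to\bar\varepsilon_0$, then the variables $\hbar^{-1/2}\big(O_l(\lambda)-O_l^\star(v,\bar\varepsilon)\big)$ converge to centered Gaussians with covariance*
$$C_{l,l'}=\sum_{k\ge1}k\,\frac{\partial O_l^\star}{\partial\overline{V_k}}\,\frac{\partial O_{l'}^\star}{\partial V_k}\bigg|_{(v,\bar\varepsilon_0)} .\tag{2.4.1}$$
2. *If $\bar\varepsilon/\hbar^{1/2}\to\theta\in\mathbb R$, then*
$$\hbar^{-1/2}\big(O_l(\lambda)-O_l^\star(v,0)\big)\longrightarrow\mathbb G(lv^{l-1})+\theta\,W_{1,0,1}(l).$$

- *Proof:* Part 1 follows from Propositions [3.2.1], [4.3.1] and [4.4.1].

  For part 2, Proposition [4.4.1] gives $O_l^\star(v,\bar\varepsilon)=\sum_m\bar\varepsilon^{\,m}W_{1,0,m}(l)$. So the change of centering contributes $\theta W_{1,0,1}(l)$ in the limit. Put $\phi=lv^{l-1}$ and $\psi=l'v^{l'-1}$. Differentiating the integral in (2.3.1) gives $C_{l,l'}=\sum_{k\ge1}k\,\phi_k\overline{\psi_k}$. This number is real, being a covariance, so it equals $\operatorname{Cov}(\mathbb G(\phi),\mathbb G(\psi))$. $\square$

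### 2.5 Comparison with the Original Statements

Theorems [2.2.1], [2.3.1] and [2.4.1] give Theorems 2.5.1–2, 2.6.1–2 and 2.7.1–2 of [M1], respectively. Formula (2.4.1) is the welding operator of [M1], whose symmetric part is the inner product of gradients. Its antisymmetric part, the Poisson bracket, vanishes because covariances are symmetric. Two details of the printed statements need adjusting.

- The factors $r(\gamma_i)$ are absent from [M1, Theorem 2.5.2]. Without them the formula describes the $T_l$, as in [M2]. They are needed for the $O_l$: when $a=0$, (2.1.3) gives $O_2=2T_2$.
- In [M1, Theorem 2.7.2], the push-forward of $\mathbb G$ along $v$ must be tested against the derivative $lc^{l-1}$ of $c^l$. Indeed $O_1=a$ does not fluctuate. Also, the mean shift belongs with centering at the dispersionless shape, as the wording of that theorem indicates.

## 3. Observables in Coherent States

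In this section we allow arbitrary constants $\sigma_k^2>0$ in place of $k$, so that
$$\widehat V_{-k}=\hbar\sigma_k^2\frac{\partial}{\partial\rho_k},\qquad \Upsilon_v=\exp\Big(\sum_k\frac{\overline{V_k}\rho_k}{\hbar\sigma_k^2}\Big).$$

### 3.1 Pairings from the Leibniz Rule

A *word* is a finite product of letters $\widehat V_{\pm k}$ with $k\ge1$. A *pairing* joins a letter $\widehat V_{-k}$ to a letter $\widehat V_k$ on its right.

**Lemma 3.1.1.** *For any word $X$ we have $X\Upsilon_v=Q_X\Upsilon_v$. Here $Q_X$ is the sum, over sets of disjoint pairings, of the product of $\hbar\sigma_k^2$ for each pairing, $\overline{V_k}$ for each unpaired $\widehat V_{-k}$, and $\rho_k$ for each unpaired $\widehat V_k$.*

- *Proof:* Apply the letters from right to left, using
$$\widehat V_{-k}(f\Upsilon_v)=\Big(\overline{V_k}f+\hbar\sigma_k^2\frac{\partial f}{\partial\rho_k}\Big)\Upsilon_v.\qquad\square$$

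**Definition 3.1.1.** An *observable* $A$ is a formal sum of words of bounded length, with coefficients that are polynomials of bounded degree in $\hbar$ and a real parameter $\bar\varepsilon$. Its *symbol* $A(v,\bar\varepsilon)$ is obtained by setting $\hbar=0$ and replacing each $\widehat V_{\pm k}$ by $V_{\pm k}$.

**Definition 3.1.2.** A *diagram* for $(A_1,\dots,A_n)$ is a choice of one term from each $A_i$, together with a set of disjoint pairings in the product of the chosen words. Its weight is the product of the $n$ coefficients and the monomial of Lemma [3.1.1], evaluated at $\rho=V$. It is *connected* if its pairings connect the $n$ factors.

A family of observables is *summable* if, for every tuple drawn from it, the sum of the weights of all diagrams converges absolutely, coefficient by coefficient in $\hbar$ and $\bar\varepsilon$.

### 3.2 Cumulants, Concentration and Gaussianity

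**Proposition 3.2.1.** *Let $A_1,A_2,\dots$ be summable. Let $Y_1,Y_2,\dots$ be real random variables, depending on $\hbar$ and $\bar\varepsilon$, such that each $\mathbb E[Y_{i_1}\cdots Y_{i_n}]$ is the total weight of the diagrams for $(A_{i_1},\dots,A_{i_n})$.*

1. *The cumulant $\kappa_n(Y_{i_1},\dots,Y_{i_n})$ is the total weight of the connected diagrams. It is a polynomial in $\hbar$ and $\bar\varepsilon$ divisible by $\hbar^{n-1}$. The coefficient of $\hbar^{n-1}$ depends only on the coefficients of the $A_i$ at $\hbar=0$.*
2. *Let $\hbar\to0$ and $\bar\varepsilon\to\bar\varepsilon_0$. Then $Y_i\to A_i(v,\bar\varepsilon_0)$ in mean square. The variables $\hbar^{-1/2}(Y_i-A_i(v,\bar\varepsilon))$ converge jointly, in moments and in distribution, to centered Gaussians with covariance*
$$\sum_k\sigma_k^2\,\frac{\partial A_i}{\partial\overline{V_k}}\,\frac{\partial A_j}{\partial V_k}\bigg|_{(v,\bar\varepsilon_0)}.\tag{3.2.1}$$

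*Proof:* We prove the two parts in turn.

- *Step 1:* A diagram amounts to a set partition of $\{1,\dots,n\}$ and a connected diagram on each block, and its weight factors over the blocks. So the connected sums satisfy the moment–cumulant relations, which determine the cumulants by induction on $n$. Connecting $n$ factors takes at least $n-1$ pairings, and each carries a factor $\hbar$.

- *Step 2:* By Step 1, uniformly for bounded $\bar\varepsilon$,
$$\mathbb E[Y_i]=A_i(v,\bar\varepsilon)+O(\hbar),\qquad\kappa_n=O(\hbar^{n-1}).$$
This gives convergence in mean square. The rescaled variables have means $O(\hbar^{1/2})$ and cumulants $O(\hbar^{n/2-1})$ for $n\ge3$, and these tend to zero.

  The coefficient of $\hbar$ in $\kappa_2(Y_i,Y_j)$ comes from diagrams whose only pairing joins a $\widehat V_{-k}$ of $A_i$ to a $\widehat V_k$ of $A_j$. Deleting one letter in all possible ways differentiates the symbol, so this coefficient tends to (3.2.1). Gaussian laws are determined by their moments, which finishes the proof. $\square$

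### 3.3 Arbitrary Quantized Observables

This subsection is not needed for Jack measures. It shows that Proposition [3.2.1] also gives the general results of [M1, §§4.5–4.7 and 5.5–5.7].

There $v$ has finitely many non-zero modes. The $Y_i$ are distributed according to the joint spectral measure, in the normalized state $\Upsilon_v$, of one or more commuting self-adjoint operators
$$A_i=\sum_g\hbar^g\,\widehat O_{i,g}^{\,\mathrm{Wick}}.$$
These are Wick-ordered series with real symbols, acting termwise on $\mathcal F\cdot\Upsilon_v$, and only the terms with $g\ge1$ depend on the chosen ordering.

We assume summability. It is automatic in finite dimensions. In infinite dimensions a convergence hypothesis is tacit in [M1] and cannot be dropped: for $\sum_k(V_k+\overline{V_k})$ with $\sigma_k=1$, the variance (3.2.1) is infinite.

It remains to check the hypothesis on moments. We have $\langle\Upsilon_v,f\Upsilon_v\rangle=f(V)\|\Upsilon_v\|^2$ for $f\in\mathcal F$, so a word $X$ has expectation $Q_X(V)$. Expand $A_{i_1}\cdots A_{i_n}\Upsilon_v$ formally into words. The inner products between its terms are absolutely summable, by summability of $(A_{i_n},\dots,A_{i_1},A_{i_1},\dots,A_{i_n})$. Hence the expansion converges unconditionally in norm. Self-adjoint operators are closed, so by induction on $n$ its sum is the vector $A_{i_1}\cdots A_{i_n}\Upsilon_v$. Pairing with $\Upsilon_v$ gives the required moments.

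## 4. Constructions from the Lax Matrix

The quantum Lax matrix of [NS2] is $\mathcal L_{hh'}=\widehat V_{h'-h}+\bar\varepsilon h\,\delta_{hh'}$ for $h,h'\ge0$. It acts on $\mathcal F[w]$ by
$$\mathcal L(fw^h)=(a+\bar\varepsilon h)fw^h+\sum_{k=1}^h\rho_kf\,w^{h-k}+\sum_{k\ge1}(\widehat V_{-k}f)\,w^{h+k},\tag{4.0.1}$$
and preserves total degree when $\deg w=1$.

For any matrix $M$ and path $\gamma$, write $M_\gamma=M_{h_0h_1}\cdots M_{h_{l-1}h_l}$. Define operators on $\mathcal F$ by
$$\widehat T_l=\sum_{|\gamma|=l}\mathcal L_\gamma,\qquad\widehat O_l=\sum_{|\gamma|=l}r(\gamma)\,\mathcal L_\gamma .$$
Both preserve degree, and in degree $d$ only paths of height at most $d$ contribute. Note that $\widehat T_lf=(\mathcal L^lf)|_{w=0}$. Since $\mathcal L_{hh'}^*=\mathcal L_{h'h}$, reversing paths shows that $\widehat T_l$ is symmetric.

### 4.1 Jack Polynomials as Eigenfunctions

**Theorem 4.1.1** (Nazarov–Sklyanin). $\widehat T_lP_\lambda=T_l(\lambda)P_\lambda$.

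*Proof:* Step 1 rewrites $\mathcal L$ in finitely many variables. Steps 2 and 3 find the leading term of $\widehat T_lm_\lambda$. Step 4 uses symmetry.

- *Step 1: A distinguished variable.* Take variables $x_0,\dots,x_N$ with $N\ge|\lambda|$. Let $K_i$ exchange $x_0$ and $x_i$, and put
$$\Delta_i=\frac{x_i}{x_0-x_i}(1-K_i),\qquad D=a+\varepsilon_1x_0\frac{\partial}{\partial x_0}-\varepsilon_2\sum_{i=1}^N\Delta_i .$$
For $b\ge c$, summing a geometric series gives
$$\Delta_i(x_0^bx_i^c)=-\Delta_i(x_0^cx_i^b)=\sum_{t=1}^{b-c}x_0^{b-t}x_i^{c+t}.\tag{4.1.1}$$
Substitute $p_k=x_0^k+\dots+x_N^k$. For $f\in\mathcal F$, the chain rule and (4.1.1) give
$$\varepsilon_1x_0\frac{\partial}{\partial x_0}(fx_0^h)=\varepsilon_1h\,fx_0^h+\sum_{k\ge1}(\widehat V_{-k}f)\,x_0^{h+k},$$
$$-\varepsilon_2\sum_i\Delta_i(fx_0^h)=-\varepsilon_2f\sum_{k=1}^h(p_k-x_0^k)\,x_0^{h-k}=\varepsilon_2h\,fx_0^h+\sum_{k=1}^h\rho_kf\,x_0^{h-k}.$$
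Comparing with (4.0.1), we see that $\mathcal L$ becomes $D$ when $w=x_0$. Therefore
$$(\widehat T_lf)(x_1,\dots,x_N)=(D^lf)\big|_{x_0=0}.\tag{4.1.2}$$

- *Step 2: Triangularity.* The *shape* of a monomial is the partition formed by its exponents. Let $\mathcal N$ be the span of the monomials of shape $<\lambda$. In (4.1.1) the term $t=b-c$ exchanges the two exponents. Every other term moves them closer together, which strictly lowers the shape. So $D$ preserves $\mathcal N$. For a monomial $x^\nu$ of shape $\lambda$ we have, modulo $\mathcal N$,
$$\Delta_ix^\nu\equiv\begin{cases}K_ix^\nu,&\nu_i<\nu_0,\\0,&\nu_i=\nu_0,\\-x^\nu,&\nu_i>\nu_0.\end{cases}$$

  In the notation of Definition [2.1.2], let $e_j$ be the sum of the monomials of shape $\lambda$ with $\nu_0=b_j$. Put $E_j=e_0+\dots+e_j$, so that $E_q=m_\lambda$.

  In $De_j$, the terms $a+\varepsilon_1x_0\partial/\partial x_0$ and the third case above together contribute $c_j^\uparrow e_j$. For $j\ge1$ the first case produces each monomial of $E_{j-1}$ once for every variable that has exponent $b_j$ in it. The resulting coefficient is $-\varepsilon_2\#\{i:\lambda_i=b_j\}=c_j^\uparrow-c_j^\downarrow$. Hence
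$$De_0\equiv c_0^\uparrow e_0,\qquad De_j\equiv c_j^\uparrow e_j+(c_j^\uparrow-c_j^\downarrow)E_{j-1}\quad(1\le j\le q).\tag{4.1.3}$$

- *Step 3: Telescoping.* Work in the span of $e_0,\dots,e_q$ modulo $\mathcal N$. There (4.1.3) reads
$$(u-D)e_0=(u-c_0^\uparrow)E_0,\qquad(u-D)e_j=(u-c_j^\uparrow)E_j-(u-c_j^\downarrow)E_{j-1}.$$
Let $y_j$ be the coefficient of $e_0$ in $(u-D)^{-1}E_j$. Applying $(u-D)^{-1}$ and taking coefficients of $e_0$ gives
$$1=(u-c_0^\uparrow)y_0,\qquad 0=(u-c_j^\uparrow)y_j-(u-c_j^\downarrow)y_{j-1}.$$
So $y_q$ is the rational function (2.1.3). In other words, the coefficient of $e_0$ in $D^lm_\lambda$ is $T_l(\lambda)$.

  Setting $x_0=0$ kills $e_1,\dots,e_q$, preserves $\mathcal N$, and sends $e_0$ to $m_\lambda(x_1,\dots,x_N)$. Since $N\ge|\lambda|$, (4.1.2) yields
$$\widehat T_lm_\lambda\in T_l(\lambda)\,m_\lambda+\operatorname{span}\{m_\mu:\mu<\lambda\}.$$

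- *Step 4: Symmetry.* By (2.1.1), $\widehat T_l$ is also triangular in the basis $P_\lambda$, with the same diagonal entries. A symmetric operator that is triangular in an orthogonal basis is diagonal. $\square$

### 4.2 Linear Statistics from First Returns

**Lemma 4.2.1.** *Let $M$ be either $\mathcal L$ or a finite scalar matrix indexed from $0$, and let $G(z)=\sum_{l\ge0}(M^l)_{00}\,z^l$. Then*
$$z\frac{d}{dz}\log G(z)=\sum_\gamma r(\gamma)\,M_\gamma\,z^{|\gamma|}.$$
*In particular, $\widehat O_lP_\lambda=O_l(\lambda)P_\lambda$.*

- *Proof:* Let $B(z)$ be the sum of $M_\gamma z^{|\gamma|}$ over paths with $r(\gamma)=|\gamma|$. Cutting a path at its first return gives $G=1+BG$, so $B=1-G^{-1}$. The coefficients of $G$ commute, by Theorem [4.1.1] in the case $M=\mathcal L$. Hence $z(\log G)'=zB'G$. The right side is the same cutting, with the first piece weighted by its length. For the last claim, apply both sides to $P_\lambda$ and compare with (2.1.3) at $z=1/u$. $\square$

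### 4.3 Joint Moments from Ribbon Paths

Each $\mathcal L_\gamma$ is a word multiplied by the scalars $a+\bar\varepsilon h$ of its zero jumps. So $\widehat O_l$ and $\widehat T_l$ are observables in the sense of section [3], with $\sigma_k^2=k$, and their diagrams are exactly the ribbon paths.

**Proposition 4.3.1.** *The family $(\widehat O_l)$ is summable, and under the Jack measure*
$$\mathbb E[O_{l_1}\cdots O_{l_n}]=\sum_\Gamma r(\gamma_1)\cdots r(\gamma_n)\,\mathscr W(\Gamma),\tag{4.3.1}$$
*summed over all ribbon paths with $|\gamma_i|=l_i$. If $v$ is a Laurent polynomial, only finitely many terms are non-zero. The same holds for $\widehat T_l$ and $T_l$ without the factors $r(\gamma_i)$.*

*Proof:* We treat $O_l$. The argument for $T_l$ is identical.

- *Step 1: Convergence.* Put $\ell=l_1+\dots+l_n$, and let $S$ be the sum of the unpaired positive jumps of $\Gamma$. Each height is the sum of all jumps to its left, and each paired positive jump is cancelled by an earlier negative one. So all heights are at most $S$.

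  There are thus at most $\ell!\,(S+1)^\ell$ ribbon paths with a given $S$. For each of them, the coefficients of the summand in $\hbar$ and $\bar\varepsilon$ are bounded by $C(S+1)^\ell\prod|V_k|$, where the product runs over unpaired non-zero jumps. If $S>0$, one of these jumps has $k\ge S/\ell$, so the product decays faster than any power of $S$. For Laurent $v$ it vanishes for large $S$.

- *Step 2: Moments.* Put $f=O_{l_1}\cdots O_{l_n}$ and apply $\widehat O_{l_1}\cdots\widehat O_{l_n}$ to (2.1.2). Lemmas [4.2.1] and [3.1.1] give
$$\sum_\lambda f(\lambda)\frac{\overline{P_\lambda(V)}}{\|P_\lambda\|^2}P_\lambda=Q\,\Upsilon_v,$$
where $Q$ is the right side of (4.3.1) with $\rho_k$ in place of $V_k$ for unpaired positive jumps. This is an identity of formal series in $\rho$. Each degree involves finitely many terms, because $\Gamma$ contributes to $Q$ in degree $S$.

  Evaluate each degree at $\rho=V$ and sum. By Step 1 the right side is a product of two absolutely convergent series, so
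$$\sum_{d\ge0}\sum_{|\lambda|=d}f(\lambda)\operatorname{Prob}(\lambda)=Q(V).$$
The same identity for $f^2$ has non-negative terms. Hence $f$ is integrable, and the left side is $\mathbb E[f]$. $\square$

### 4.4 Conserved Densities from Rotation and Cramer's Rule

**Proposition 4.4.1.** *The series in (2.3.1) converges, and for every $\bar\varepsilon\in\mathbb R$ the symbol of $\widehat O_l$ is*
$$\sum_{|\gamma|=l}r(\gamma)\,L_\gamma=O_l^\star(v,\bar\varepsilon).$$

*Proof:* The left side converges absolutely by Proposition [4.3.1]. We treat zero dispersion in Step 1 and non-zero dispersion in Step 2.

- *Step 1:* Let $\bar\varepsilon=0$. Then $L_\gamma$ is the product of $V_k$ over all jumps $k$ of $\gamma$. Given $\gamma$ and $0\le t<r(\gamma)$, move the first $t$ jumps to the end. The result is an integer sequence $(k_1,\dots,k_l)$ with sum $0$, whose partial sums attain their minimum for the last time at time $l-t$.

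  Conversely, rotating any sequence with sum $0$ so that it starts just after its last minimum recovers a unique such pair $(\gamma,t)$. This bijection preserves weights, so
$$\sum_{|\gamma|=l}r(\gamma)L_\gamma=\sum_{k_1+\dots+k_l=0}V_{k_1}\cdots V_{k_l}=\frac1{2\pi}\int_0^{2\pi}v(x)^l\,dx .$$

- *Step 2:* Replacing $(v,\bar\varepsilon)$ by $(-v,-\bar\varepsilon)$ multiplies both sides by $(-1)^l$, so assume $\bar\varepsilon>0$. Let $L^{(N)}$ be the truncation of $L$ to the indices $0,\dots,N$. Write $s_{j,N}^\uparrow$ and $s_{j,N}^\downarrow$ for the eigenvalues of $L^{(N)}$ and of its minor, in increasing order. Cramer's rule gives
$$\big((u-L^{(N)})^{-1}\big)_{00}=\frac{\prod_{j=1}^N(u-s_{j,N}^\downarrow)}{\prod_{j=0}^N(u-s_{j,N}^\uparrow)}.$$
Put $d_{j,N}(l)=(s_{j,N}^\uparrow)^l-(s_{j,N}^\downarrow)^l$. By Lemma [4.2.1],
$$\sum_{|\gamma|=l,\ \max\gamma\le N}r(\gamma)L_\gamma=(s_{0,N}^\uparrow)^l+\sum_{j=1}^Nd_{j,N}(l).\tag{4.4.1}$$

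  Let $N\to\infty$. The left side converges to the symbol. Finitely supported sequences form a core for $L$ and for its minor, so the min–max principle gives $s_{j,N}^\uparrow\to s_j^\uparrow$ and $s_{j,N}^\downarrow\to s_j^\downarrow$ for each $j$. It also gives
$$s_{j,N}^\uparrow\ge s_{j,N}^\downarrow\ge R_j:=\bar\varepsilon j-\|v\|_\infty .$$

  It remains to bound the tails uniformly in $N$. Fix $J_0$ with $R_{J_0}>0$. For $y\ge x>0$ we have $x(y^l-x^l)\le y^{l+1}-x^{l+1}$. So for $J\ge J_0$,
$$0\le\sum_{j=J}^Nd_{j,N}(l)\le\frac1{R_J}\sum_{j=J_0}^Nd_{j,N}(l+1).$$
The last sum is bounded in $N$, by (4.4.1) for $l+1$. Since $R_J\to\infty$, we may pass to the limit in (4.4.1) term by term. $\square$
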